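# The sharp kernel condition in the Da Lio–Rivière multi-commutator theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Da Lio and Rivière proved $L^p$ regularity for systems $(-\Delta)^{1/4}v=\Omega v+T_Kv+f$, where $\Omega$ is antisymmetric and the anti-self-dual kernel $K$ has $\sigma\in(0,\frac12)$ derivatives. They asked whether $\sigma=0$ is allowed. We replace the power $\sigma$ by a general weight and, within a regular class of weights, find a necessary and sufficient condition for their conclusion. At high frequency it is an Osgood condition. Both endpoints $\sigma=0$ and $\sigma=\frac12$ fail, but logarithmic smoothness suffices. The smallest possible power of the logarithm is $3/2$ for systems and $1$ for scalar equations.

## 1. Introduction

Let $\Lambda=(-\Delta)^{1/4}$ on $\mathbb R$. A kernel $K:\mathbb R^2\to M_m(\mathbb R)$ is *anti-self-dual* if $K(x,y)=-K(y,x)^t$. Its multi-commutator $T_Kv(x)=\int[K(x,y)^tv(x)+K(x,y)v(y)]\,dy$ is defined weakly by

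$$\langle T_Kv,\varphi\rangle=\iint(\varphi(x)-\varphi(y))\cdot K(x,y)v(y)\,dx\,dy.\tag{1}$$

We study

$$\Lambda v=\Omega v+T_Kv+f.\tag{2}$$

This is the system of [6], with $\Omega=\omega-\int K^t(\cdot,y)\,dy$ in the notation used there.

### Known results

Rivière discovered the regularizing effect of antisymmetric potentials [10, 11]. Da Lio and Rivière introduced three-term commutators [4] and treated (2) with $K=0$ [5]. Other nonlocal antisymmetric structures are studied in [12, 9, 3].

Put $K_h(y)=K(y+h,y)$. To my knowledge, the best result for general kernels in (2) is [6, Theorem 1]. It states that if $\Omega\in L^2$ is antisymmetric and

$$\int|h|^{1+2\sigma}\|(-\Delta)^{\sigma/2}K_h\|_2^2\,dh<\infty\quad\text{for some }0<\sigma<\tfrac12,\tag{3}$$

then $f\in L^p_{loc}$ implies $\Lambda v\in L^p_{loc}$ for $1\le p<2$. Remark 2 of [6] asks about the case $\sigma=0$, that is, $\iint|x-y||K|^2<\infty$.

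### New results

For a weight $w:(0,\infty)\to(0,\infty)$, let $\mathcal A_w$ be the space of anti-self-dual kernels for which the Fourier transforms $\widehat K_h$ are functions and

$$\|K\|_w^2=\iint|h|\,w(|h\xi|)^2\,|\widehat K_h(\xi)|^2\,d\xi\,dh<\infty .$$

Condition (3) corresponds to $w(t)=t^\sigma$.

**Property $R(w,m,p)$.** Whenever $U\subset\mathbb R$ is open, $K\in\mathcal A_w$, $\Omega\in L^2_{loc}(U,so(m))$, $f\in L^p_{loc}(U)$, and $v\in L^2(\mathbb R,\mathbb R^m)$ solves (2) in $U$, we have $\Lambda v\in L^p_{loc}(U)$.

Being a solution includes absolute convergence of (1), which is automatic in our positive results. The statement in [6] allows $v\in L^2_{loc}$ and leaves the behaviour at infinity implicit, while the argument there is written for $v\in L^2(\mathbb R)$. Tails of $v$ whose contribution to (2) is locally in $L^p$ can be absorbed into $f$.

Write $w_l=w(2^l)$. Call $w$ *admissible* if it is nondecreasing and satisfies:

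- **(A1)** $w_l/l^{4/3}$ is nondecreasing for large integers $l$;
- **(A2)** $w(\lambda t)\le C\lambda^{1/2}w(t)$ for $\lambda,t\ge1$.

Set

$$Z(L)=\Big(\sum_{1\le l\le L}\frac{l^2}{w_l^2}\Big)^{1/2}.$$

**Theorem 1.** *Let $w$ be admissible, $m\ge2$ and $1<p<2$. Then $R(w,m,p)$ holds if and only if*

$$\text{(L)}\quad\int_0^1\frac{dt}{w(t)^2}<\infty\qquad\text{and}\qquad\text{(O)}\quad\sum_{\nu\ge1}\frac1{Z(2^\nu)}=\infty .$$

*Under (L) and (O), antisymmetry of $\Omega$ can be weakened to dissipativity: $\zeta\cdot\Omega(x)\zeta\le0$ for a.e. $x$ and all $\zeta\in\mathbb R^m$.*

**Theorem 2.** *Let $1<p<2$. Suppose $w$ is nondecreasing, satisfies (L), and $w_l\gtrsim l$ for $l\ge1$. Then the conclusion of $R(w,m,p)$ holds whenever $\Omega=0$. In particular $R(w,1,p)$ holds. For $w=\log^\alpha(e+t)$ with $0\le\alpha<1$, $R(w,1,p)$ fails, even with $f=0$.*

**Theorem 3.** *Suppose $w$ is nondecreasing, satisfies (A1), and $\int_0^1\log(e/t)\,w(t)^{-2}dt<\infty$. Then $R(w,m,1)$ holds, with no algebraic condition on $\Omega$.*

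We do not claim that Theorem 3 is sharp. It is included to cover the whole range of $p$ in [6].

**Corollary.** *Let $1<p<2$.*

1. *For $w=t^\sigma$ with $0\le\sigma\le\frac12$, $R(w,m,p)$ holds exactly when $0<\sigma<\frac12$.*
2. *For $w=\log^\alpha(e+t)$, it holds exactly when $\alpha\ge1$ if $m=1$, and exactly when $\alpha\ge\frac32$ if $m\ge2$.*
3. *Let $m\ge2$, and let $w$ be nondecreasing, with $w\approx t^{1/2}\log^{a}(1/t)$ near $0$ and $w\approx(\log t)^{3/2}(\log\log t)^b$ near $\infty$. Then it holds exactly when $a>\frac12$ and $b\ge-\frac12$.*

To deduce this, note that failure passes to smaller weights and larger $m$, that the counterexample to (L) in Section 7 is scalar, and that in item 3 we have $Z(2^\nu)\approx\nu^{1/2-b}$ for $b<\frac12$. Each space in item 3 contains all the classes (3).

### Method and notation

We use no change of gauge. In its place we use domination of a matrix Schrödinger operator by a scalar one, an idea going back to Kato [7]; see [8] for dissipative matrix potentials. The frequency decompositions are Bony's [2]. The optimization in Section 4 follows the pattern of Yudovich's uniqueness argument [14]. The telescoping of $L^1$ norms in Section 5 is in the spirit of [1].

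Constants may depend on $w,m,p$. We write $\|K\|=\|K\|_w$, $\tau_hu=u(\cdot+h)$, $\delta_h=\tau_h-1$ and $\mathcal L=1+\Lambda$. For $i\ge0$, $\Pi_i$ is the Fourier projection to $A_i$, where $A_0=\{|\xi|<1\}$ and $A_i=\{2^{i-1}\le|\xi|<2^i\}$ for $i\ge1$. We set $\Pi_{-1}=0$.

Besides the Sobolev and Bernstein inequalities, we use two standard facts (see [13]):

- **(F1)** $\int\|\delta_hu\|_r^2\,h^{-2}dh\lesssim\|\mathcal Lu\|_r^2$ for $1<r\le2$. This is the embedding $H^{1/2,r}\subset B^{1/2}_{r,2}$.
- **(F2)** $\|\sum_jf_j\|_r\lesssim\|(\sum_j|f_j|^2)^{1/2}\|_r$ for $1\le r<\infty$, if $\widehat f_j$ is supported in $2^{j-2}\le|\xi|\le2^{j+2}$.

Under (A1), the sequence $g_l=l^{8/3}w_l^{-2}$ is eventually nonincreasing, and $Z(L)^2=\sum_{1\le l\le L}l^{-2/3}g_l\gtrsim L^{1/3}g_{\lfloor L\rfloor}$. Hence, for $l,L,\lambda\ge1$,

$$w_l\gtrsim l^{4/3},\qquad L^2\sum_{l>L}w_l^{-2}\lesssim Z(L)^2,\qquad Z(\lambda L)\lesssim\lambda^{1/6}Z(L).\tag{4}$$

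Since $Z$ is monotone, the base $2$ in (O) can be replaced by any base greater than $1$.

## 2. Frequency estimates for $T_K$

In Sections 2–5, $w$ is nondecreasing, satisfies (L), and $w_l\gtrsim l$ for $l\ge1$. Then

$$w_l\gtrsim2^{l/2}\quad(l\le0),\qquad\int_0^\infty\frac{\min(1,t)}{w(t)^2}\frac{dt}t<\infty.\tag{5}$$

Split $K=K^{lo}+K^{hi}$ according to $|h\xi|<1$ or $|h\xi|\ge1$. By Cauchy–Schwarz and (L),

$$\int h^2\|\widehat{K^{lo}_h}\|_1^2\,dh+\int|h|\,\|K^{hi}_h\|_2^2\,dh\lesssim\|K\|^2.\tag{6}$$

Let $b_i$ be the $\|\cdot\|_w$ norm of the part of $K$ with $\xi\in A_i$, so that $\|b\|_{\ell^2}=\|K\|$. Put $m_n(h)=\min(1,2^n|h|)$ and

$$\mu_{i,n}=\int m_n(h)\|\Pi_iK_h\|_2\,dh,\qquad(\mu z)_n=\sum_{i\ge n+3}\mu_{i,n}z_i .$$

**Lemma 4.** *The integral (1) converges absolutely for $v\in L^2$ and $\varphi\in H^1$. There is a sequence $c$ with $\|c\|_{\ell^2}\lesssim\|K\|$ such that, for $u\in L^2$ and $x_k=\|(\Pi_{k-1}+\Pi_k+\Pi_{k+1})u\|_2$,*

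$$2^{-n/2}\|\Pi_nT_Ku\|_2\lesssim c_n\sum_k2^{-|k-n|/2}x_k+(\mu x)_n.\tag{7}$$

*Proof.* Let $\varphi=\Pi_n\varphi$ and $\|\varphi\|_2=2^{-n/2}$. Then $\|\delta_h\varphi\|_2\lesssim2^{-n/2}m_n(h)$ and $\|\delta_h\varphi\|_\infty\lesssim m_n(h)$. We have

$$\langle T_Ku,\varphi\rangle=\int\langle u,K_h^t\,\delta_h\varphi\rangle\,dh.$$

Split $K_h=\Pi_{\le n+2}K_h+\Pi_{\ge n+3}K_h$. The first part is controlled by

$$c_n'=2^{-n/2}\int m_n(h)\|\Pi_{\le n+2}K_h\|_\infty\,dh .$$

Cauchy–Schwarz and (5) give $\int\!\int_{A_i}|\widehat{K_h^{hi}}|\,d\xi\,dh\lesssim2^{i/2}b_i$. Therefore

$$c'_n\lesssim\int\min\Big(2^n|h|,\frac1{2^n|h|}\Big)^{1/2}|h|^{3/2}\|\widehat{K_h^{lo}}\|_1\frac{dh}{|h|}+\sum_{i\le n+2}2^{(i-n)/2}b_i .$$

By (6) and Schur's test, $\|c'\|_{\ell^2}\lesssim\|K\|$. Cauchy–Schwarz and (5) also give

$$\int m_n(h)\|\Pi_{\ge n+3}K_h\|_2\,dh\lesssim\|K\|,\qquad\mu_{i,n}\lesssim b_i\quad\text{for }i\ge\max(1,n-1).$$

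Thus $\int\||K_h||\delta_h\varphi|\|_2\,dh\lesssim\|K\|$. Summing over the dyadic pieces of an $H^1$ function proves absolute convergence.

For $i\ge n+3$, the product $(\Pi_iK_h)^t\delta_h\varphi$ has spectrum in $A_{i-1}\cup A_i\cup A_{i+1}$. These terms contribute $O((\mu x)_n)$.

The product $(\Pi_{\le n+2}K_h)^t\delta_h\varphi$ pairs only with $\Pi_ku$ for $k\le n+3$. An index $k\ge n-2$ contributes $O(c_n'x_k)$. For $k\le n-3$, only the pieces $\Pi_iK_h$ with $|i-n|\le1$ matter. Since $\|\Pi_ku\|_\infty\lesssim2^{k/2}x_k$, the contribution is $O(2^{(k-n)/2}x_k\sum_{|i-n|\le1}b_i)$. Take $c_n=c_n'+\sum_{|i-n|\le1}b_i$. ∎

**Lemma 5.** *We have $\|\mu z\|_{\ell^2}\lesssim\|K\|\|z\|_{\ell^2}$, and hence*

$$\|T_Ku\|_{H^{-1/2}}\lesssim\|K\|\|u\|_2.\tag{8}$$

*If (A1) holds, then $\sum_{i\ge n+3}\mu_{i,n}\lesssim\|K\|$. Moreover, for every $L\ge1$ and every $z$ supported in a set $J$,*

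$$\|\mu z\|_{\ell^2}\lesssim\|b\|_{\ell^2(J)}\big(Z(L)\|z\|_{\ell^\infty}+L^{-1/3}\|z\|_{\ell^2}\big).\tag{9}$$

*Proof.* For $i\ge1$ and $l\in\mathbb Z$, put

$$a_{i,l}^2=\int_{2^{l+1-i}\le|h|<2^{l+2-i}}|h|\,\|\Pi_iK_h\|_2^2\,dh.$$

Then

$$\sum_lw_l^2a_{i,l}^2\lesssim b_i^2,\qquad\mu_{i,i-d}\lesssim\sum_l\min(1,2^{l-d})\,a_{i,l}.\tag{10}$$

Let $a_l=\|a_{\cdot,l}\|_{\ell^2}$. The $d$-th diagonal of $\mu$, for $d\ge3$, has $\ell^2$ norm at most a constant times

$$2^{-d}\sum_{l\le0}2^la_l+\sum_{0<l<d}2^{l-d}a_l+\sum_{l\ge d}a_l.$$

Each term has $\ell^2_d$ norm $O(\|K\|)$. For the first use (5), for the second Young's inequality, and for the third Hardy's inequality $\sum_{d\ge1}(\sum_{l\ge d}a_l)^2\le4\sum_{l\ge1}l^2a_l^2$. So $\mu$ has Hilbert–Schmidt norm $O(\|K\|)$, and (8) follows from (7).

Assume (A1). Then (10), (4) and (5) give $\mu_{i,i-d}\lesssim b_id^{-5/6}$. By Cauchy–Schwarz, $\sum_{i\ge n+3}\mu_{i,n}\lesssim\|K\|$. Also, the entries with $i\in J$ and $d>L$ have Hilbert–Schmidt norm $O(\|b\|_{\ell^2(J)}L^{-1/3})$.

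The diagonals $d\le L$ contribute to $\|\mu z\|_{\ell^2}$ at most a constant times

$$\|z\|_{\ell^\infty}\Big(\sum_{l\le0}2^l\|a_{\cdot,l}\|_{\ell^2(J)}+\sum_{l\ge1}\min(l,L)\|a_{\cdot,l}\|_{\ell^2(J)}\Big).$$

By Cauchy–Schwarz, (10), (4) and (5), this is $O(\|z\|_{\ell^\infty}\|b\|_{\ell^2(J)}Z(L))$. ∎

## 3. Dissipative potentials

**Lemma 6.** *Let $\Omega$ be dissipative with $\|\Omega\|_2\le1$. Then every $u\in L^2$ satisfies*

$$\sup_j\|\Pi_ju\|_2\lesssim\|(\mathcal L-\Omega)u\|_{L^1+H^{-1/2}}.$$

*Proof.* Write $(\mathcal L-\Omega)u=g+\mathcal LW$ with $g\in L^1$ and $W\in L^2$. Replacing $u$ by $u-W$ and $g$ by $g+\Omega W$, we may assume $W=0$. Replacing $\Omega$ by $\Omega1_{\{|\Omega|\le N\}}$ changes $g$ by a term tending to $0$ in $L^1$ as $N\to\infty$. So we may assume $|\Omega|\le N$, provided the constants do not depend on $N$.

Let $M=N^2$. By dissipativity, the matrix $M+\Omega(x)$ has operator norm at most $(M^2+N^2)^{1/2}\le M+\frac12$. The semigroup $e^{-t\Lambda}$ is convolution with a probability density. Hence $(\lambda+\Lambda)^{-1}=\int_0^\infty e^{-\lambda t}e^{-t\Lambda}dt$ has a nonnegative kernel of mass $1/\lambda$, bounded by the Riesz kernel $C|x|^{-1/2}$.

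The equation is equivalent to

$$u=(M+1+\Lambda)^{-1}\big(g+(M+\Omega)u\big).$$

The right side is a contraction both on $L^1$ and on $L^1+L^2$. Thus $u=Gg$, where $G$ is a bounded linear operator on $L^1$ given by the Neumann series, and

$$|Gg|\le\sum_{k\ge0}(M+\tfrac12)^k(M+1+\Lambda)^{-k-1}|g|=(\tfrac12+\Lambda)^{-1}|g|\lesssim|x|^{-1/2}*|g|.\tag{11}$$

Fix $j$ and put $r=2^{-j}$. We must show $\|\Pi_jGg\|_2\lesssim\|g\|_1$. Decomposing $g$ over intervals of length $2r$ and translating, we may assume that $g$ is supported in $[-r,r]$ and $\|g\|_1=1$.

Let $\eta$ be a smooth even probability density supported in $[-1,1]$, and $\eta_r=r^{-1}\eta(\cdot/r)$. Since $\widehat\eta\ge\frac12$ on $[-1,1]$,

$$\|\Pi_jGg\|_2\lesssim r^{1/2}\|\eta_r*\mathcal LGg\|_2 .$$

We have $\|\mathcal L\eta_r\|_1\lesssim r^{-1/2}$ and $\|\mathcal L\eta_r\|_\infty\lesssim r^{-3/2}$. With (11), this gives $|\eta_r*\mathcal LGg|\lesssim r^{-1}$. So its $L^2$ norm on $|x|\le3r$ is $O(r^{-1/2})$.

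For $|x|>2r$, (11) gives $|\mathcal LGg|=|\Omega Gg|\lesssim r^{-1/2}|\Omega|$. So the $L^2$ norm of $\eta_r*\mathcal LGg$ on $|x|>3r$ is also $O(r^{-1/2})$. ∎

For a sequence $y$, write $y_j^*=\sum_n2^{-|n-j|/4}y_n$.

**Lemma 7.** *Let $\Omega$ be dissipative with $\|\Omega\|_2$ sufficiently small, and put $\beta_n=\sum_i2^{-|i-n|/2}\|\Pi_i\Omega\|_2$. Suppose $u,W\in L^2$ and $(\mathcal L-\Omega)u=\mathcal LW$. With $y_n=\|\Pi_nW\|_2$,*

$$\|\Pi_ju\|_2\lesssim y_j^*+\sum_{n>j}\beta_ny_n .$$

*Proof.* Since $H^{1/4}\subset L^4$ and $L^{4/3}\subset H^{-1/4}$, the operator $\mathcal L-\Omega:H^{1/4}\to H^{-1/4}$ is invertible. Let $u'\in H^{1/4}$ solve $(\mathcal L-\Omega)u'=\mathcal L\Pi_{\le j}W$. Then

$$\|\Pi_ju'\|_2\lesssim2^{-j/4}\|\Pi_{\le j}W\|_{H^{1/4}}\lesssim y_j^*.$$

The function $u''=u-u'-\Pi_{>j}W\in L^2$ satisfies $(\mathcal L-\Omega)u''=\Omega\,\Pi_{>j}W$, and $\Pi_ju=\Pi_ju'+\Pi_ju''$. Moreover,

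$$\|(\Pi_i\Omega)(\Pi_nW)\|_{L^1+H^{-1/2}}\lesssim2^{-|i-n|/2}\|\Pi_i\Omega\|_2\,y_n .$$

For $|i-n|\le2$, this is Hölder's inequality in $L^1$. Otherwise the product has frequency $\approx2^{\max(i,n)}$, and we estimate its $H^{-1/2}$ norm by applying Bernstein's inequality to the factor of lower frequency. Sum over $i$ and $n>j$, and apply Lemma 6 to $u''$. ∎

## 4. Uniqueness under the Osgood condition

**Proposition 8.** *Assume (A1) and (O). There is $\varepsilon>0$ with the following property. If $\Omega$ is dissipative, $\|K\|+\|\Omega\|_2\le\varepsilon$, and $u\in L^2$ solves $\mathcal Lu=\Omega u+T_Ku$ on $\mathbb R$, then $u=0$.*

*Proof.* Put $W=\mathcal L^{-1}T_Ku$, which lies in $L^2$ by (8). Let $x_k$, $y_n$, $\beta_n$ be as in Lemmas 4 and 7, and set

$$Y_j=\Big(\sum_{n\ge j}y_n^2\Big)^{1/2},\qquad M_j=\sum_{n\ge j}\beta_ny_n\lesssim Y_j .$$

Those lemmas give

$$x_j\le C_0(y_j^*+M_j),\qquad y_n\lesssim c_n\sum_k2^{-|k-n|/2}x_k+(\mu x)_n.\tag{12}$$

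If $Y_0=0$, then $u=0$. Otherwise normalize $Y_0=1$. We derive a contradiction.

*Step 1: $Y_j$ decreases slowly.* Fix $j$. Let $\lambda_n=2^{(j-n)_+/8}$ and $Q=Y_j+\max_{n\le j}y_n/\lambda_n$. For all $n$ we have $y_n\le\lambda_nQ$, and hence $Y_n+y_n^*\lesssim\lambda_nQ$. The first inequality in (12) gives $x_n\lesssim\lambda_nQ$.

The second inequality, together with $\sum_{i\ge n+3}\mu_{i,n}\lesssim\varepsilon$, now gives $y_n\lesssim\varepsilon\lambda_nQ$. Thus $Q\le Y_j+C\varepsilon Q$. For small $\varepsilon$ we conclude that

$$x_n\lesssim\lambda_nY_j,\qquad y_n\lesssim\varepsilon\lambda_nY_j\qquad\text{for all }n.\tag{13}$$

Taking $n=j$ shows that $Y_{j+1}>Y_j/2$ for every $j$.

*Step 2: absorption.* Let $z_i=\min(x_i,C_0M_i)$, so that $x_i\le C_0y_i^*+z_i$. By (13),

$$\sup_{n\ge j}\sum_k2^{-|k-n|/2}x_k\lesssim Y_j,\qquad\|y^*1_{[j,\infty)}\|_{\ell^2}\lesssim Y_j .$$

Take the $\ell^2$ norm over $n\ge j$ in the second inequality of (12). Only indices $i\ge j$ occur in $(\mu x)_n$, so Lemma 5 gives $Y_j\le C\varepsilon Y_j+C\|\mu(z1_{[j,\infty)})\|_{\ell^2}$. Hence

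$$Y_j\lesssim\|\mu(z1_{[j,\infty)})\|_{\ell^2}.\tag{14}$$

*Step 3: level sets.* Since $Y_j\to0$, Step 1 shows that the sets

$$J_\nu=\{j:2^{-\nu-1}<Y_j\le2^{-\nu}\},\qquad\nu\ge0,$$

are nonempty consecutive intervals. For $i\in J_\nu$, Cauchy–Schwarz gives

$$M_i\le2^{-\nu}B_\nu,\qquad B_\nu=\sum_{\nu'\ge\nu}2^{\nu-\nu'}\|\beta\|_{\ell^2(J_{\nu'})},$$

and $(B_\nu)\in\ell^2$. Apply (9) to $z1_{J_\nu}$ with $L=8^\nu$. Since $Z\gtrsim1$,

$$\|\mu(z1_{J_\nu})\|_{\ell^2}\lesssim2^{-\nu}Z(8^\nu)\,e_\nu,\qquad e_\nu=\|b\|_{\ell^2(J_\nu)}\big(B_\nu+\|x\|_{\ell^2(J_\nu)}\big).$$

The sequence $(e_\nu)$ is a product of two $\ell^2$ sequences, so it is summable.

Use (14) with $j=\min J_\nu$. By (4), $Z(8^{\nu'})\lesssim2^{(\nu'-\nu)/2}Z(8^\nu)$ for $\nu'\ge\nu$. Therefore

$$\frac1{Z(8^\nu)}\lesssim\sum_{\nu'\ge\nu}2^{-(\nu'-\nu)/2}e_{\nu'} .$$

The right side is summable in $\nu$. This contradicts (O). ∎

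## 5. The $L^p$ estimates and the positive results

Call $K\in\mathcal A_w$ *nice* if $\widehat K_h(\xi)$ is supported in $\delta\le|h|,|\xi|\le1/\delta$ for some $\delta>0$. Anti-self-duality reads $K_{-h}=-\tau_{-h}K_h^t$, so it is preserved by such truncations. Thus nice kernels are dense in $\mathcal A_w$. They satisfy $\int(\|K_h\|_2+\|K_h\|_\infty)\,dh<\infty$, so for them $T_K$ is bounded on $L^2$.

Define the Banach spaces

$$X_p=L^p+L^2\quad(1<p<2),\qquad X_1=(L^1\cap H^{-1/2})+L^2=(L^1+L^2)\cap H^{-1/2}.$$

They all embed in $H^{-1/2}$.

**Lemma 9.** *For $1<p<2$,*

$$\|T_Ku\|_{X_p}\lesssim\|K\|\,\|\mathcal Lu\|_{X_p}.$$

*Under the hypotheses of Theorem 3, this also holds for $p=1$.*

*Proof.* By (8) and density, we may assume that $K$ is nice. Anti-self-duality gives $T_Ku=\Sigma u-Bu$, where

$$Bu=\int K_h^t\,\delta_hu\,dh,\qquad\Sigma=\int(\tau_{-h}K_h-K_h)\,dh .$$

Here $B$ is the adjoint of $T_K$. Since $\widehat\Sigma(\xi)=\int(e^{-ih\xi}-1)\widehat K_h(\xi)\,dh$, Cauchy–Schwarz and (5) give $\|\Sigma\|_2\lesssim\|K\|$.

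Put $s=1-\frac1p$ and $\frac1q=\frac1p-\frac12$. Then

$$\|u\|_q\lesssim\|u\|_{H^s}\lesssim\|\mathcal Lu\|_{X_p}.\tag{15}$$

This controls $\|\Sigma u\|_p$. It remains to estimate $Bu$.

For $j,l\in\mathbb Z$, let $K^l$ be the part of $K$ with $2^l\le|h\xi|<2^{l+1}$, and let $B^l$ be the corresponding part of $B$. Put $H_j=\{2^{-j}\le|h|<2^{1-j}\}$ and

$$k_{j,l}=\Big(\int_{H_j}|h||K^l_h|^2dh\Big)^{1/2},\qquad\alpha_l^2=\sum_j\|k_{j,l}\|_2^2 .$$

Then $\sum_lw_l^2\alpha_l^2\lesssim\|K\|^2$.

Let $S_j$ have symbol $\psi(2^{-j}\xi)$, where $\psi\in C_c^\infty(-\frac14,\frac14)$ is even and equals $1$ near $0$. For $l\ge0$, write

$$B^lu=\sum_j\int_{H_j}(K_h^l)^t\tau_hS_ju\,dh-\Big(\int K_h^l\,dh\Big)^tu+\sum_j\int_{H_j}(K_h^l)^t\tau_h(u-S_ju)\,dh.\tag{16}$$

The $j$-th term of the first sum has spectrum in $2^{j+l-2}\le|\xi|\le2^{j+l+2}$. It is bounded by $Ck_{j,l}\,\mathcal Mu$, where $\mathcal M$ is the Hardy–Littlewood maximal operator. Also $\|\int K_h^l\,dh\|_2\lesssim\alpha_l$, by Plancherel and Cauchy–Schwarz. By (F2) and Hölder's inequality, the first two terms of (16) have $L^p$ norm $O(\alpha_l\|u\|_q)$ for all $1\le p<2$.

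*The case $p>1$.* The $j$-th term of the last sum in (16) is bounded by

$$Ck_{j,l}\,\big(2^j1_{H_j}*|u-S_ju|^2\big)^{1/2}.$$

By the Hölder and Young inequalities, its $L^p$ norm is $O(\|k_{j,l}\|_2\,2^{js}\|u-S_ju\|_2)$. Since $s>0$, the sum over $j$ is $O(\alpha_l\|u\|_{H^s})$. As $\sum_{l\ge0}\alpha_l\lesssim\|K\|$, this handles $K^{hi}$.

For $K^{lo}$ and $r\in\{p,2\}$, (6) and (F1) give

$$\int\|K_h^{lo}\|_\infty\|\delta_hu\|_r\,dh\lesssim\|K\|\|\mathcal Lu\|_r .$$

Splitting $\mathcal Lu$ into its $L^p$ and $L^2$ parts finishes this case.

*The case $p=1$.* By (8), we already have the $H^{-1/2}$ bound for $T_Ku$ and, by duality, a bound for $B:H^{1/2}\to L^2$. Since $\mathcal L^{-1}$ is bounded on $L^1$, it suffices to prove

$$\|Bu\|_1\lesssim\|K\|\qquad\text{when }\|u\|_2+\|\Lambda u\|_1\le1 .$$

Put $F=\Lambda u$ and $u_i=(S_{i+1}-S_i)u$. Let $P_n$ be the Poisson kernel at height $2^{-n}$. We claim that

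$$\sum_{n\in\mathbb Z}\big\|P_n*|u_{n+d}|\big\|_2^2\lesssim(1+|d|)\,2^{-d}\qquad(d\in\mathbb Z).\tag{17}$$

This is clear for $d\le0$. For $d\ge1$, let $P_n'$ be the Poisson kernel at height $2^{-n}-2^{-n-d}$, and set

$$D_n=P_n'*|P_{n+d}*F|-|P_n*F|.$$

Then $0\le D_n\lesssim2^n$. By telescoping,

$$\sum_n\int D_n=\sum_n\big(\|P_{n+d}*F\|_1-\|P_n*F\|_1\big)\le d .$$

Hence $\sum_n2^{-n}\|D_n\|_2^2\lesssim d$. By Plancherel, $\sum_n2^{-n}\|P_n*F\|_2^2\lesssim\|u\|_2^2$.

The function $2^{i/2}u_i$ is the convolution of $P_i*F$ with an $L^1$-normalized dilate, at scale $2^{-i}$, of a fixed Schwartz function. So $|u_i|\lesssim2^{-i/2}P_i*|P_i*F|$. Since $P_n*P_{n+d}\lesssim P_n'$, we get

$$P_n*|u_{n+d}|\lesssim2^{-(n+d)/2}\big(|P_n*F|+D_n\big).$$

This proves (17).

For $h\in H_j$, the spectrum of $K_h^l$ lies in $|\xi|\le2^{j+l+1}$, so $|K^l_h|\lesssim P_{j+l}*|K_h^l|$. Consequently, for every $g\in L^2$,

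$$\int|K_h^l|\,|g|\lesssim\|K_h^l\|_2\,\big\|P_{j+l}*|g|\big\|_2.\tag{18}$$

For $l\ge0$, insert $u-S_ju=(S_{j+l}-S_j)u+\sum_{d\ge0}u_{j+l+d}$ in the last sum of (16). For the first part use $\sum_j\|(S_{j+l}-S_j)u\|_2^2\lesssim l$. For the rest use (18) and (17). This gives $\|B^lu\|_1\lesssim(1+l)^{1/2}\alpha_l$.

For $l<0$ and $h\in H_j$, expand $u=\sum_{d\in\mathbb Z}u_{j+d}$. The function $\delta_hu_{j+d}$ is the convolution of $u_{j+d}$ with a function of $L^1$ norm $O(\min(1,2^d))$. So (18) and (17) give

$$\|B^lu\|_1\lesssim\alpha_l\sum_d\min(1,2^d)(1+|d-l|)^{1/2}2^{-(d-l)/2}\lesssim|l|^{1/2}2^{l/2}\alpha_l .$$

The hypotheses of Theorem 3 imply $\sum_{l\ge0}(1+l)w_l^{-2}+\sum_{l<0}|l|2^lw_l^{-2}<\infty$. Cauchy–Schwarz in $l$ finishes the proof. ∎

### Proof of the positive statements in Theorems 1–3

Fix a point of $U$ and a small $\varepsilon>0$. Choose $\chi\in C_c^\infty(U)$, equal to $1$ near that point, such that $\Omega'=\Omega1_{\operatorname{supp}\chi}$ has $L^2$ norm at most $\varepsilon/2$. Write $K=K'+K''$ with $\|K'\|\le\varepsilon/2$ and $K''$ nice.

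The commutator $[\Lambda,\chi]$ is bounded on $L^2$, since its kernel is $O(\min(|x-y|^{-1/2},|x-y|^{-3/2}))$.

By (1), $[T_K,\chi]$ has kernel $(\chi(y)-\chi(x))K(x,y)$. It is also bounded on $L^2$. Indeed, by (6), the part coming from $K^{hi}$ is Hilbert–Schmidt, and $\int\min(1,|h|)\|K_h^{lo}\|_\infty\,dh<\infty$.

Thus $u=\chi v\in L^2$ satisfies, on $\mathbb R$,

$$\mathcal Lu-\Omega'u-T_{K'}u=g,\qquad g\in L^p+L^2.\tag{19}$$

Let $p>1$. By Lemma 9 and (15), $(\Omega'+T_{K'})\mathcal L^{-1}$ has norm $O(\varepsilon)$ on $X_p$. A Neumann series gives a solution $\tilde u\in L^2$ of (19) with $\mathcal L\tilde u\in X_p$. We have $u=\tilde u$. In Theorem 1 this follows from Proposition 8. In Theorem 2, where $\Omega=0$, it follows directly from (8).

Let $p=1$. Then $\mathcal Lu-T_{K'}u=g+\Omega'u$ belongs to $L^1+L^2$ and to $H^{-1/2}$, hence to $X_1$. Apply the same existence and uniqueness argument to $\mathcal L-T_{K'}$.

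In all cases $\mathcal Lu\in X_p$. Therefore $\chi\Lambda v=\mathcal Lu-u-[\Lambda,\chi]v\in L^p_{loc}$. ∎

## 6. Counterexamples at high frequency

We prove the necessity of (O) and the negative part of Theorem 2. The examples have $f=0$, $K\in L^1(\mathbb R^2)$, and

$$|v(x)|=\frac{|x|^{-1/2}}{\log_2(1/|x|)}\quad\text{near }0 .$$

Identify $\mathbb R^2$ with $\mathbb C$. Complex numbers act as $2\times2$ matrices, transposition is conjugation, and $so(2)=i\mathbb R$.

### 6.1. The solution and the potential

Let $\rho$ be smooth, with $0\le\rho\le1$, $\rho=0$ on $(-\infty,1]$ and $\rho=1$ on $[2,\infty)$. Let $\theta$ be real and smooth on $[1,\infty)$, with

$$\theta'\in L^2,\qquad|\theta^{(k)}(t)|\lesssim t^{1/2-k}\quad(k=1,2,3).$$

Define

$$V(t)=\rho(t)\,\frac{e^{i\theta(t)}}t,\qquad v(x)=|x|^{-1/2}V(t)\quad\text{for }|x|=2^{-t}.$$

Then $v\in L^2$, $|V'|\lesssim(1+|t|)^{-3/2}$ and $|V''|+|V'''|\lesssim(1+|t|)^{-2}$.

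We have $\Lambda v=(E*v)'$, where $E(x)=c_0\operatorname{sgn}(x)|x|^{-1/2}$ and $c_0\ne0$ is real. The function $E*v$ is odd, and

$$E*v(2^{-t})=\int_0^\infty\frac{E(1-r)+E(1+r)}{\sqrt r}\,V(t-\log_2r)\,dr=:\int\Gamma(\tau)V(t+\tau)\,d\tau .$$

Here $\Gamma$ is real, integrable and exponentially decaying. Its integral is $\gamma=c_0\pi\neq0$, because $\int_0^1(r(1-r))^{-1/2}dr=\pi$ and

$$\int_0^R(r(1+r))^{-1/2}dr-\int_1^R(r(r-1))^{-1/2}dr\longrightarrow0\qquad(R\to\infty).$$

It follows that $E*v(2^{-t})=\gamma V(t)+O(t^{-3/2})$, and that its $t$-derivative is $O(t^{-3/2})$. So $E*v$ is absolutely continuous near $0$ and vanishes at $0$.

If $\Lambda v$ were in $L^p$ near $0$ for some $p>1$, we would have $E*v(x)=O(|x|^{1-1/p})$. Since $|V(t)|=1/t$ for $t\ge2$, this is false. Thus

$$\Lambda v\notin L^p\text{ near }0\text{ for any }p>1.\tag{20}$$

For $|x|=2^{-t}<\frac14$, set

$$\Omega(x)=-\frac{i\gamma}{\ln2}\,|x|^{-1/2}\theta'(t),$$

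and let $\Omega=0$ elsewhere. Then $\Omega\in L^2(\mathbb R,so(2))$. For $t\ge2$, integration by parts gives

$$\Phi(t):=\int_0^{2^{-t}}(\Lambda v-\Omega v)\,dx=\int\Gamma(\tau)\big(V(t+\tau)-V(t)\big)d\tau+\gamma\int_t^\infty\frac{e^{i\theta(\tau)}}{\tau^2}\,d\tau.\tag{21}$$

The first term on the right is $O(t^{-3/2})$, and $|\Phi'|+|\Phi''|\lesssim t^{-2}$.

### 6.2. A kernel that solves the equation exactly

Let $t_0$ be large. For $t\ge t_0$, let $\phi(t,l)$ be smooth and supported in $4\le l\le t/2$, with $\int\phi(t,l)\,dl=1$. In the coordinates $|x|=2^{-s}$, $|y|=2^{-t}$, define

$$\Psi(s,t)=\rho(t-t_0)\,\Phi(t)\,\phi(t,t-s),\qquad J(x,y)=\frac{\partial_t\Psi(s,t)}{2(\ln2)^2|x||y|}.$$

In both applications $\partial_t\Psi\in L^1(ds\,dt)$, that is, $J\in L^1(\mathbb R^2)$.

For fixed $s$, $\Psi$ has compact support in $t$. Also $\int\Psi\,ds=\Phi(t)$ for $t\ge t_0+2$. Hence, for small $x\neq0$,

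$$\int\big(J(x,y)-J(y,x)\big)dy=-\frac{\Phi'(s)}{|x|\ln2}=(\Lambda v-\Omega v)(x).\tag{22}$$

Where $J\ne0$, we have $|y|\le|x|/16$ and $s\ge t/2$, so $|v(x)|\le|v(y)|/2$. Define

$$K^0(x,y)=\frac{J(x,y)\,\overline{v(y)}-\overline{J(x,y)}\,v(x)}{|v(y)|^2-|v(x)|^2},\qquad K(x,y)=K^0(x,y)-\overline{K^0(y,x)},$$

with $K^0=0$ where $J=0$. Then $K$ is anti-self-dual. Direct computation gives $K^0v(y)+\overline{K^0}v(x)=J$, and therefore

$$K(x,y)v(y)+\overline{K(x,y)}v(x)=J(x,y)-J(y,x).$$

Since $|K^0|(|v(x)|+|v(y)|)\lesssim|J|$, the integral (1) converges absolutely and $K\in L^1$. By (22),

$$\Lambda v=\Omega v+T_Kv\quad\text{near }0 .$$

It remains to estimate $\|K\|_w\le2\|K^0\|_w$. Write $K^0=|x|^{-1}|y|^{-1/2}k(s,t)$. The formula for $K^0$ gives

$$|k|+|\nabla k|\lesssim t\,\big(|\partial_t\Psi|+|\nabla\partial_t\Psi|\big).\tag{23}$$

For integers $a,b$, let $c_{a,b}$ be the supremum of $|k|+|\nabla k|$ on $\{|s-a|\le1,\ |t-b|\le1\}$. It vanishes unless $b-a\ge2$. We claim that, for nondecreasing $w$ satisfying (A2),

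$$\|K^0\|_w^2\lesssim\sum_{a,b}w_{b-a}^2\,c_{a,b}^2.\tag{24}$$

Decompose $k$ by a smooth partition of unity subordinate to these squares. The $(a,b)$ piece of $K^0_h(y)$ is supported in $|h|\approx2^{-a}$, $|y|\approx2^{-b}$. It is $O(2^{a+b/2}c_{a,b})$, and its $y$-derivative is $O(2^{a+3b/2}c_{a,b})$. So on $|\xi|\approx2^j$, $j\in\mathbb Z$, its Fourier transform has $L^2$ norm at most

$$C\,2^ac_{a,b}\min(2^{(j-b)/2},2^{b-j}).$$

In this region $w(|h\xi|)\lesssim w_{b-a}\max(1,2^{(j-b)/2})$. The weighted norm of the piece on the rectangle $|h|\approx2^{-a}$, $|\xi|\approx2^j$ is therefore $O(2^{-|j-b|/2}w_{b-a}c_{a,b})$. These rectangles have bounded overlap, so Young's inequality gives (24).

### 6.3. The scalar example

Take $\theta=0$ and $\phi(t,l)=t^{-1}\eta(l/t)$, where $\eta$ is a smooth probability density supported in $[\frac14,\frac12]$. Then $v$ and $K$ are real and $\Omega=0$, so we may take $m=1$.

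By (21), $|\Phi|\lesssim t^{-1}$. Hence $|\partial_t\Psi|+|\nabla\partial_t\Psi|\lesssim t^{-3}$, and $\partial_t\Psi\in L^1$. For $w=\log^\alpha(e+t)$ with $0\le\alpha<1$, (23) and (24) give

$$\|K\|_w^2\lesssim\sum_{b\ge1}b\cdot b^{2\alpha}\cdot b^{-4}<\infty.$$

With (20), this completes the proof of Theorem 2. The case $\alpha=0$ answers the question of [6, Remark 2] in the negative. ∎

### 6.4. Necessity of (O)

Let $w$ be admissible and suppose (O) fails. Put $L_\nu=2^{\nu/4}$ and $z_\nu=Z(L_\nu)$. Then $\sum_\nu1/z_\nu<\infty$. By (4), $z_\nu\le z_{\nu'}\lesssim2^{(\nu'-\nu)/24}z_\nu$ for $\nu'\ge\nu$.

Let $\chi_\nu(t)=\chi(2^{-\nu}t)$, $\nu\ge0$, be a smooth nonnegative dyadic partition of unity on $[1,\infty)$. Choose

$$\theta'(t)=\sum_\nu\chi_\nu(t)(2^\nu z_\nu)^{-1/2}.$$

For $t\approx2^\nu$ we have $\theta'\approx(tz_\nu)^{-1/2}$ and $|\theta^{(k+1)}|\lesssim t^{-k}\theta'$. Also $\int\theta'^2\lesssim\sum1/z_\nu<\infty$. So $\theta$ satisfies the requirements of Section 6.1.

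Integrate the last term of (21) by parts, using $e^{i\theta}=(e^{i\theta})'/(i\theta')$. For $t\approx2^\nu$, this gives

$$|\Phi(t)|\lesssim t^{-3/2}+\frac1{t^2\theta'(t)}+\int_t^\infty\frac{d\tau}{\tau^3\theta'(\tau)}\lesssim t^{-3/2}z_\nu^{1/2}.\tag{25}$$

Let $\eta$ now be a smooth probability density supported in $[-1,1]$. For large $\nu$, set

$$\phi_\nu=\frac1{N_\nu}\sum_{6\le n\le L_\nu}\frac n{w_n^2}\,1_{[5,n]}*\eta,\qquad N_\nu=\sum_{6\le n\le L_\nu}\frac{n(n-5)}{w_n^2}\approx z_\nu^2.$$

This is a probability density supported in $[4,L_\nu+1]$. Take $\phi(t,l)=\sum_\nu\chi_\nu(t)\phi_\nu(l)$.

Admissibility gives $w_{n+1}\approx w_n$, $w_n\gtrsim n$ and $\sum_{n\ge1} n/w_n^2<\infty$. Hence, for $n\ge2$ and $|l-n|\le2$,

$$|\phi_\nu'(l)|+|\phi_\nu''(l)|\lesssim\frac n{z_\nu^2w_n^2},\qquad w_n\phi_\nu(l)\lesssim L_\nu .$$

Expand $\partial_t\Psi$ and $\nabla\partial_t\Psi$ by the product rule. If a derivative falls on $\phi_\nu$, the remaining factor is $O(t^{-3/2}z_\nu^{1/2})$, by (25). If none does, the remaining factor is $O(t^{-2})$, since $z_\nu\lesssim t$.

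In particular $\int|\partial_t\Psi|\,ds\lesssim t^{-3/2}$, so $\partial_t\Psi\in L^1$. By (23), for $b\approx2^\nu$,

$$w_n\,c_{b-n,b}\lesssim b^{-1/2}z_\nu^{-3/2}\frac n{w_n}+\frac{L_\nu}b,$$

and $c_{b-n,b}=0$ unless $2\le n\lesssim L_\nu$. Therefore

$$\sum_nw_n^2c_{b-n,b}^2\lesssim\frac{Z(CL_\nu)^2}{b\,z_\nu^3}+\frac{L_\nu^3}{b^2}\lesssim\frac1{b\,z_\nu}+b^{-5/4}.$$

By (24), $\|K\|_w^2\lesssim1+\sum_\nu1/z_\nu<\infty$. With (20), this shows that $R(w,2,p)$ fails. Adding zero components covers every $m\ge2$. ∎

## 7. Necessity of (L)

Let $w$ be admissible with $\int_0^1w^{-2}=\infty$, and let $1<p<2$. We construct a scalar counterexample with $\Omega=0$.

*Step 1: a convolution example.* We claim that for every $\varepsilon>0$ there are a real $v\in C_c^\infty$ and a real odd $\kappa\in C_c^\infty(\mathbb R\setminus\{0\})$ with

$$\|\kappa*v\|_p=1,\qquad\|\Lambda v-\kappa*v\|_p<\varepsilon.\tag{26}$$

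Fix a real Schwartz function $g\ne0$ with spectrum in $[-\frac14,\frac14]$. Given signs $\epsilon_1,\dots,\epsilon_N$, define a Schwartz function $v$ by

$$\Lambda v=g\sum_{k=1}^N\operatorname{Re}\frac{e^{ikx}}{1-i\epsilon_k}.$$

Let $\widehat\kappa(\xi)=i|\xi|^{1/2}a(\xi)$, where $a\in C_c^\infty(\mathbb R\setminus\{0\})$ is real and odd, and equals $\epsilon_k$ on $[k-\frac14,k+\frac14]$. Then

$$\Lambda v-\kappa*v=g\sum_k\cos kx,\qquad\kappa*v=-\frac g2\sum_k(\cos kx+\epsilon_k\sin kx).$$

The first function has $L^p$ norm $O(N^{1-1/p})=o(N^{1/2})$, by the Dirichlet kernel bound. By Khintchine's inequality, the second has norm $\gtrsim N^{1/2}$ for large $N$ and a suitable choice of signs. Approximate $v$ in the Schwartz topology and $\kappa$ in $L^1$, and normalize. This gives (26).

*Step 2: cutoffs of small norm.* For every $R$ there is a real $\chi\in C_c^\infty$, equal to $1$ on $[-R,R]$, for which $\int w(|\xi|)^2|\widehat\chi|^2$ is arbitrarily small.

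To see this, let $\widehat\chi_0$ be the multiple of $w(|\xi|)^{-2}1_{\{\delta'<|\xi|<\delta\}}$ for which $\chi_0(0)=1$. Then $|\chi_0'|\le\delta$. Since (L) fails, $\int w^2|\widehat\chi_0|^2\to0$ as $\delta'\to0$.

Approximate $\chi_0$ in $H^1$ by a real $\chi_1\in C_c^\infty$. Put $\chi=\chi_1+\psi(1-\chi_1)$, where $\psi$ is a fixed cutoff equal to $1$ on $[-R,R]$. For small $\delta$, $\chi-\chi_0$ is small in $H^1$. This suffices because $w(t)\lesssim1+t$.

Now set

$$K(x,y)=\kappa(x-y)\,\chi\Big(\frac{x+y}{2|x-y|}\Big).$$

This kernel is anti-self-dual and belongs to $C_c^\infty(\mathbb R^2)$. For large $R$, it equals $\kappa(x-y)$ whenever $y\in\operatorname{supp}v$. Since $\int\kappa=0$, (1) gives $T_Kv=\kappa*v$. Moreover,

$$\|K\|_w^2=\int h^2\kappa(h)^2\,dh\int w(|\xi|)^2|\widehat\chi(\xi)|^2\,d\xi,$$

which we can make smaller than $\varepsilon^2$.

*Step 3: gluing.* The rescaling

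$$K\mapsto\lambda^{3/2}K(\lambda x,\lambda y),\qquad v\mapsto\lambda^{1/p-1/2}v(\lambda x)$$

preserves $\|K\|_w$, $\|T_Kv\|_p$ and $\|\Lambda v-T_Kv\|_p$. As $\lambda\to\infty$, the supports shrink, and $\|v\|_2$, $\|K\|_{L^1}$ and $\iint|K(x,y)||v(y)|$ tend to $0$.

Choose disjoint intervals $I_n\subset(0,1)$. After rescaling and translating, we obtain $v^{(n)}$ supported in $I_n$ and $K^{(n)}$ supported in $I_n\times I_n$, such that $\|T_{K^{(n)}}v^{(n)}\|_p=1$ and the five other quantities just listed are at most $2^{-n}$.

Put $v=\sum v^{(n)}\in L^2$ and $K=\sum K^{(n)}\in\mathcal A_w\cap L^1$. Then $T_Kv=\sum T_{K^{(n)}}v^{(n)}$. The summands have disjoint supports and $L^p$ norm $1$, so $T_Kv\notin L^p(0,1)$. On the other hand, $f=\Lambda v-T_Kv\in L^p(\mathbb R)$. Hence $\Lambda v\notin L^p_{loc}(\mathbb R)$.

This proves the necessity of (L) and completes the proof of Theorem 1. ∎
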